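\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\bN}{\mathbf N}
\newcommand{\bU}{\mathbf U}
\newcommand{\bB}{\mathbf B}
\newcommand{\bL}{\mathbf L}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kb}{\overline k}
\newcommand{\cO}{\mathcal O}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gE}{\mathfrak E}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Fil}{Fil}

\begin{document}

\title{Loop Torsors, Monomials and the Acyclicity Theorem}
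\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $\bG$ be a linear algebraic group over a field of characteristic $0$. The Acyclicity Theorem of Gille and Pianzola identifies the loop $\bG$--torsors over a Laurent polynomial ring with the $\bG$--torsors over a field of iterated Laurent series. We give a short proof by Gaussian elimination and averaging. It uses no buildings, no reduction to the anisotropic case and no induction on the number of variables. It also shows that equivalent loop cocycles always differ by a monomial.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

A multiloop algebra is built from commuting automorphisms of finite order of a finite dimensional algebra. It is a twisted form over a ring of Laurent polynomials, and the cocycle which defines it has constant values. Torsors given by such cocycles are called loop torsors. In their work on extended affine Lie algebras \cite{GP2}, Gille and Pianzola showed that loop torsors can be classified over a field. The purpose of this note is to give an elementary explanation of this fact.

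\smallskip
\centerline{***}
\smallskip

Fix a field $k$ of characteristic $0$, an algebraic closure $\kb$ and an integer $n\geq 0$. Put
$$
R=k[t_1^{\pm1},\dots,t_n^{\pm1}],\qquad F=k((t_1))\cdots((t_n)).
$$
Let $\bG$ be a linear algebraic $k$--group, which need be neither connected nor reductive. The Acyclicity Theorem \cite[th.~8.1]{GP2} says that the base change map
\begin{equation}\label{main}
H^1_{loop}(R,\bG)\longrightarrow H^1(F,\bG)
\end{equation}
is bijective. It was preceded by the study of the case $n=1$ in \cite{CGP}.

The difficult half is injectivity. In \cite[\S\S7--8]{GP2} one first compares the parabolic subgroups of the twisted groups over $R$ and over $F$. Anisotropic torsors are then treated by induction on $n$, using Bruhat--Tits buildings, their tamely ramified descent and a theorem of Florence on homogeneous spaces. From there one passes to irreducible torsors, and finally to all torsors by the Witt--Tits decomposition. Gille \cite{Gi} has since extended much of the theory to tame loop torsors in any characteristic, again with the help of Bruhat--Tits theory. Rapinchuk, Rapinchuk and Roy \cite{RRR} treat $\mathbf{PGL}_2$ in one variable by means of trees. For $k$ algebraically closed, Ofek, Reichstein and Scavia \cite[prop.~3.1]{ORS} determine without buildings which loop torsors become trivial over $F$. We know of no earlier proof of the full theorem that avoids buildings.

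Our approach is to take leading terms. Suppose that two loop cocycles are related by an element $g\in\bG(\overline F)$. If $\bG=\Gm$, they are also related by the leading term $at^q$ of the series $g$, and injectivity follows. In general, let $J$ be the group of integral points of $\bG$ which are congruent to $1$. We regard every monomial in the double coset $JgJ$ as a leading term of $g$. We show in \S3 that, if $\bG^0$ is reductive, these monomials form a principal homogeneous set under a unipotent group. The Galois group acts on this set through the two cocycles, and averaging produces a fixed point. This is the required isomorphism over $R$.

The same averaging lemma gives surjectivity and removes the unipotent radical (\S4). Two other results of \cite{GP2} then follow in a few lines: loop torsors coincide with toral torsors, and an anisotropic loop cocycle is determined by its class over $F$ up to a constant. The results that we quote in the proof of the Acyclicity Theorem are classical, and are listed in \S2.

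Several ingredients are borrowed. Our proof of surjectivity is essentially that of \cite[\S6]{GP2}, with a barycentre in place of an obstruction class. Lemma \ref{cartan} is the Cartan decomposition, due for discrete valuations to Iwahori--Matsumoto \cite{IM} and Bruhat--Tits \cite{BT}; see \cite{AHH} and \cite{BCS} for proofs without buildings. We need it for a valuation of rank $n$ and include a proof, for which we claim no originality. It is the usual pivoting argument for $\GL_d$ (see \cite[\S2]{LM}), carried out in a highest weight module; such modules serve a similar purpose for Kac--Moody groups (\cite{Ga}, \cite[\S3.3]{BV}). Proposition \ref{coset} rests on the familiar fact that the splittings of a filtration form a torsor under a unipotent group \cite[IV.2]{Sa}. In one variable, the double cosets $JgJ$ have been studied for other purposes, for instance in \cite{Vi}. What we add is their use to prove the injectivity of (\ref{main}).

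\section{Generalities on loop torsors and algebraic groups}

\subsection{Laurent polynomials and Laurent series}\label{laurent}

Let $k'$ run over the finite extensions of $k$ in $\kb$ and $m$ over the positive integers. Set
$$
S=\bigcup_{k',m}k'[t_1^{\pm1/m},\dots,t_n^{\pm1/m}]
\ \subset\
K=\bigcup_{k',m}k'((t_1^{1/m}))\cdots((t_n^{1/m})).
$$
The ring $S$ has the $\kb$--basis $t^q=t_1^{q_1}\cdots t_n^{q_n}$, $q\in\Q^n$. Its spectrum is the simply connected cover of $\Spec(R)$ \cite[\S2]{GP1}, with Galois group
$$
\Gamma=\widehat\Z(1)^n\rtimes\Gal(\kb/k).
$$
An element of $\Gamma$ preserves $\kb$ and multiplies each $t^q$ by a root of unity. By Puiseux's theorem applied $n$ times (see \cite[\S7.1]{GMS}), the field $K=F\otimes_RS$ is an algebraic closure of $F$. In particular $\Gal(K/F)=\Gamma$.

All cocycles are understood to be continuous. Two cocycles $z,z'$ with values in a $\Gamma$--group $H$ are {\it cohomologous in $H$} if there is $g\in H$ such that $z'_\gamma=g^{-1}z_\gamma\,{}^\gamma g$ for all $\gamma\in\Gamma$. By Galois descent,
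$$
H^1\bigl(\Gamma,\bG(S)\bigr)\subset H^1(R,\bG),\qquad
H^1\bigl(\Gamma,\bG(K)\bigr)=H^1(F,\bG),
$$
and base change from $R$ to $F$ is induced by $\bG(S)\subset\bG(K)$. A {\it loop cocycle} is a cocycle $\Gamma\to\bG(\kb)$. The set of classes of loop cocycles in $H^1(R,\bG)$ is $H^1_{loop}(R,\bG)$.

Order $\Q^n$ by declaring $q>0$ when its last non-zero coordinate is positive. Every $f\in K^\times$ has a leading term $at^q$ with $a\in\kb^\times$: take the lowest term in $t_n$, then the lowest term of its coefficient in $t_{n-1}$, and so on. Putting $v(f)=q$ defines a $\Gamma$--invariant valuation on $K$. We write $\cO$ for its ring and $\gm$ for the maximal ideal. Thus
$$
\cO=\kb\oplus\gm,\qquad K^\times=t^{\Q^n}\cdot\cO^\times.
$$

\subsection{Algebraic groups}\label{groups}

Besides the Bruhat decomposition and the existence of irreducible modules of given dominant highest weight \cite[\S28, \S31]{Hu}, we use the following facts about a linear algebraic group $\bG$ over a field of characteristic $0$.

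\begin{itemize}
\item[(A)] One has $\bG=\bU\rtimes\bL$ over the ground field, where $\bU$ is the unipotent radical and $\bL^0$ is reductive (Mostow \cite{Mo}; see also \cite[prop.~5.4.1]{Co}).

\item[(B)] The group $\bG$ has a maximal torus $\bT$ defined over the ground field. Over an algebraically closed field all maximal tori are conjugate. If $\bG^0$ is reductive, then $\bT$ is the identity component of its normalizer \cite[18.2, 11.3, 8.10, 13.17]{Bo}.

\item[(C)] The orbits of a unipotent group on an affine variety are closed \cite[4.10]{Bo}. As the characteristic is $0$, the orbit map of a point with trivial stabilizer is therefore a closed immersion.
\end{itemize}

\subsection{A fixed point statement}

Call an abstract group {\it $\Q$--solvable} if it is solvable and the successive quotients of its derived series are $\Q$--vector spaces. The points of a unipotent group over an algebraically closed field of characteristic $0$ form such a group, since the derived subgroups are closed and commutative unipotent groups are vector groups.

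\begin{lemma}\label{fixed}
Let $A$ be a $\Q$--solvable group acting simply transitively on a non-empty set $X$. Suppose that $\Gamma$ acts on $A$ by automorphisms $\alpha_\gamma$, and on $X$ with finite orbits, in such a way that
$$
\gamma*(ax)=\alpha_\gamma(a)\,(\gamma*x)\qquad(\gamma\in\Gamma,\ a\in A,\ x\in X).
$$
Then $\Gamma$ fixes a point of $X$.
\end{lemma}

\begin{proof}
If $A$ is abelian, then $X$ is an affine space over $\Q$ on which $\Gamma$ acts by affine maps, and the barycentre of an orbit is fixed. In general, let $A'$ be the derived group of $A$. The abelian case, applied to $A/A'$ and $A'\backslash X$, gives a $\Gamma$--stable $A'$--orbit in $X$. This orbit contains a fixed point by induction on the derived length.
\end{proof}

The actions to which we apply the Lemma are Galois actions twisted by continuous cocycles. Their stabilizers are open, so their orbits are finite.

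\section{Monomials}

In this section $\bG$ is a linear algebraic $k$--group with a fixed closed embedding $\bG\subset\GL_d$ over $k$, and $V=\kb^{\,d}$. Let $J$ be the kernel of the reduction map $\bG(\cO)\to\bG(\kb)$. It is stable under $\Gamma$, and
$$
\bG(K)\cap\GL_d(\cO)=\bG(\cO)=J\rtimes\bG(\kb).
$$

\subsection{Definition and Galois action}

\begin{definition}
Let $\Lambda$ be the set of those $\lambda\in\bG(S)$ for which there is a grading $V=\bigoplus_{q\in\Q^n}V_q$ such that $\lambda$ acts on $V_q$ as multiplication by $t^q$. A {\it monomial} is a product $\lambda c$ with $\lambda\in\Lambda$ and $c\in\bG(\kb)$. We denote the set of monomials by $M$.
\end{definition}

For $h\in\bG(S)$, let $h(1)\in\bG(\kb)$ be its image under the $\kb$--algebra map $S\to\kb$, $t^q\mapsto1$. The factors of a monomial $h=\lambda c$ are unique, because $c=h(1)$.

\begin{lemma}\label{stable}
The set $M$ is stable under $\Gamma$, and under left and right multiplication by $\bG(\kb)$.
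\end{lemma}

\begin{proof}
The second assertion holds because $\Lambda$ is stable under conjugation by $\bG(\kb)$. For the first, write $\lambda\in\Lambda$ as $\sum t^qe_q$, where the $e_q$ are the projectors of its grading. Let $\gamma\in\Gamma$, and write ${}^\gamma t^q=\zeta_qt^q$ with $\zeta_q\in\kb^\times$. Then
\begin{equation}\label{galois}
{}^\gamma\lambda=\Bigl(\sum t^q\;{}^\gamma e_q\Bigr)\Bigl(\sum\zeta_q\;{}^\gamma e_q\Bigr).
\end{equation}
The second factor is $({}^\gamma\lambda)(1)$, so it lies in $\bG(\kb)$. The first factor therefore lies in $\bG(S)$, hence in $\Lambda$.
\end{proof}

\subsection{The Cartan decomposition}

\begin{lemma}\label{cartan}
If $\bG^0$ is reductive, then $\bG(K)=JMJ$.
\end{lemma}

\begin{proof}
Since $\bG(K)=\bG^0(K)\bG(\kb)$, we may assume that $\bG$ is connected. We work over $\kb$ and choose opposite Borel subgroups $\bB^\pm=\bT\bU^\pm$. From $K^\times=t^{\Q^n}\cO^\times$ we get $\bT(K)\subset\Lambda\,\bT(\cO)$. As $\bG(\cO)=J\rtimes\bG(\kb)$, it suffices to prove that every $g\in\bG(K)$ lies in $\bG(\cO)\bT(K)\bG(\cO)$.

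Let $W$ be an irreducible module whose highest weight $\omega$ is regular, for example the sum of the positive roots. Let $w$ be a highest weight vector. Let $\ell\in W^*$ be the form with $\ell(w)=1$ which vanishes on the other weight spaces. Then $\bU^+$ fixes $w$ and $\bU^-$ fixes $\ell$. Since $\omega$ is regular, the lines through $w$ and $\ell$ have stabilizers $\bB^+$ and $\bB^-$. By \S\ref{groups}(C), the maps
\begin{equation}\label{orbits}
\bU^-\to W,\quad u\mapsto uw,\qquad\qquad \bU^+\to W^*,\quad u\mapsto\ell\circ u
\end{equation}
are closed immersions.

We now choose a pivot. By irreducibility, $W^*$ and $W$ have bases of the form $(\ell\circ a_i)$ and $(b_jw)$ with $a_i,b_j\in\bG(\kb)$. Among the non-zero matrix entries $\ell(a_i\,g\,b_jw)$ pick one of least valuation, and replace $g$ by the corresponding $a_igb_j$. Then $\delta=\ell(gw)$ is non-zero, and
\begin{equation}\label{pivot}
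\varphi(gy)\in\delta\,\cO\qquad\text{for all }y\in W,\ \varphi\in W^*.
\end{equation}
By the Bruhat decomposition, $g=u^-\tau u^+$ with $u^\pm\in\bU^\pm(K)$ and $\tau\in\bG(K)$ normalizing $\bT$. We have $\ell(\tau w)=\delta\neq0$, so $\tau$ fixes the regular weight $\omega$. Hence $\tau\in\bT(K)$ and $\omega(\tau)=\delta$. By (\ref{pivot}),
$$
u^-w=\delta^{-1}gw\in W\otimes\cO,\qquad
\ell\circ u^+=\delta^{-1}\,\ell\circ g\in W^*\otimes\cO.
$$
Since the maps (\ref{orbits}) are closed immersions, $u^\pm\in\bU^\pm(\cO)$.
\end{proof}

\subsection{The monomials in a double coset}

As $\bG(\kb)$ normalizes $J$, it permutes the double cosets $C=JgJ$ by left and by right multiplication. Consider the two stabilizers
$$
U_C=\{u\in\bG(\kb): uC=C\},\qquad U'_C=\{u\in\bG(\kb): Cu=C\}.
$$
The group $U_C\times U'_C$ acts on $C\cap M$ by $(u,u')\cdot h=uhu'^{-1}$.

\begin{proposition}\label{coset}
Let $C$ be a double coset of $J$ in $\bG(K)$ which meets $M$. Then $U_C$ and $U'_C$ are closed unipotent subgroups of $\bG(\kb)$, and $U_C\times U'_C$ acts simply transitively on $C\cap M$.
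\end{proposition}

\begin{proof}
Multiplying $C$ on the right by an element of $\bG(\kb)$ translates $C\cap M$, conjugates $U'_C$ and leaves $U_C$ unchanged. We may thus assume that $C=J\lambda J$ with $\lambda\in\Lambda$. Let $(V_q)$ be the grading of $\lambda$, and put $V_{\leq q}=\bigoplus_{p\leq q}V_p$ and $V_{<q}=\bigoplus_{p<q}V_p$. If $x_{pq}$ denotes the block of a matrix $x$ which goes from $V_q$ to $V_p$, then
\begin{equation}\label{blocks}
(\lambda x\lambda^{-1})_{pq}=t^{p-q}x_{pq},\qquad(\lambda^{-1}x\lambda)_{pq}=t^{q-p}x_{pq}.
\end{equation}
Consider the closed unipotent subgroup
$$
U_\lambda=\{u\in\GL_d(\kb):(u-1)V_q\subset V_{<q}\text{ for all }q\}
$$
of $\GL_d(\kb)$. By (\ref{blocks}),
\begin{equation}\label{contract}
\lambda^{-1}u\lambda\in 1+\mathrm{Mat}_d(\gm)\qquad\text{for all }u\in U_\lambda.
\end{equation}

\smallskip
\noindent{\it The stabilizers.} We claim that $U_C=U_\lambda\cap\bG(\kb)$. If $u\in U_\lambda\cap\bG(\kb)$, then $u\lambda\in\lambda J$ by (\ref{contract}), so $uC=C$. Conversely, let $u\in U_C$ and write $u\lambda=x\lambda y$ with $x,y\in J$. The matrix $\lambda(y-1)\lambda^{-1}=x^{-1}u-1$ has entries in $\cO$ and reduces to $u-1$. By (\ref{blocks}), its blocks with $p\geq q$ have entries in $\gm$. Thus $u\in U_\lambda$, as claimed. In particular $U_C$ is closed and unipotent. So is $U'_C=U_{C^{-1}}$, since $\lambda^{-1}\in\Lambda$.

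\smallskip
\noindent{\it The stabilizer of $\lambda$ is trivial.} Suppose that $u\lambda u'^{-1}=\lambda$ with $(u,u')\in U_C\times U'_C$. Then $u'=\lambda^{-1}u\lambda$ is constant, and is congruent to $1$ by (\ref{contract}). Hence $u'=u=1$.

\smallskip
\noindent{\it Transitivity.} For $g\in\bG(K)$ and $q\in\Q^n$, let $\Fil_q(g)$ be the image of $\cO^d\cap t^{-q}g\,\cO^d$ under the reduction map $\cO^d\to V$. This subspace depends only on $Jg\,\bG(\cO)$, and $\Fil_q(\lambda)=V_{\leq q}$.

Let $h=\mu c\in C$, where $c\in\bG(\kb)$ and $\mu\in\Lambda$ has grading $(V'_q)$. For all $q$ we have
$$
V'_{\leq q}=\Fil_q(\mu)=\Fil_q(h)=\Fil_q(\lambda)=V_{\leq q}.
$$
So $V_q$ and $V'_q$ are both complements to $V_{<q}$ in $V_{\leq q}$. The projections $V_q\to V'_q$ along $V_{<q}$ add up to an element $u\in U_\lambda$ with $\mu=u\lambda u^{-1}$. To see that $u$ belongs to $\bG$, consider
$$
\lambda^{-1}\mu=(\lambda^{-1}u\lambda)\,u^{-1}.
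$$
The left side is in $\bG(K)$. By (\ref{contract}), the right side is in $\GL_d(\cO)$ and reduces to $u^{-1}$. Thus $u^{-1}$ is the reduction of an element of $\bG(\cO)$, and $u\in U_\lambda\cap\bG(\kb)=U_C$.

Finally, put $u'=c^{-1}u$, so that $h=u\lambda u'^{-1}$. The element $\lambda u'^{-1}=u^{-1}h$ lies in both of the double cosets $Cu'^{-1}$ and $C$. They are therefore equal, and $u'\in U'_C$.
\end{proof}

\section{Acyclicity}

Here is the theorem of Gille and Pianzola, in the slightly sharper form which our argument gives.

\begin{theorem}\label{acyclic}
For every linear algebraic group $\bG$ over a field $k$ of characteristic $0$, base change is a bijection
$$
H^1_{loop}(R,\bG)\xrightarrow{\ \sim\ }H^1(F,\bG).
$$
More precisely:
\begin{enumerate}
\item[(1)] Every cocycle $\Gamma\to\bG(K)$ is cohomologous in $\bG(K)$ to a loop cocycle.
\item[(2)] If two loop cocycles $\eta,\eta'$ are cohomologous in $\bG(K)$, then there is a monomial $h\in\bG(S)$ such that $\eta'_\gamma=h^{-1}\eta_\gamma\,{}^\gamma h$ for all $\gamma\in\Gamma$.
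\end{enumerate}
Consequently, the composite $H^1(R,\bG)\to H^1(F,\bG)\simeq H^1_{loop}(R,\bG)$ is a canonical retraction onto the set of loop classes.
\end{theorem}

\subsection{The proof}

By \S\ref{laurent}, statement (1) gives surjectivity and statement (2) gives injectivity. We first look at the normalizer of a torus. The case $\Omega=S$ of the next lemma is needed only in \S\ref{sectoral}.

\begin{lemma}\label{normalizer}
Suppose that $\bG^0$ is reductive. Let $\bT$ be a maximal torus of $\bG$ defined over $k$, and $\bN$ its normalizer in $\bG$.
\begin{enumerate}
\item[(a)] Let $\Omega$ be $K$ or $S$. Every cocycle $z:\Gamma\to\bN(\Omega)$ is cohomologous in $\bN(\Omega)$ to a cocycle with values in $\bN(\kb)$.
\item[(b)] Every cocycle $z:\Gamma\to\bG(K)$ is cohomologous in $\bG(K)$ to a cocycle with values in $\bN(\kb)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\bN^0=\bT$ and $\Spec(\Omega)$ is connected, we have $\bN(\Omega)=\bT(\Omega)\bN(\kb)$. It follows that $\bT(\kb)$ is normal in $\bN(\Omega)$, and that
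$$
A=\bT(\Omega)/\bT(\kb)\simeq\bigl(\Omega^\times/\kb^\times\bigr)^{\dim\bT}
$$
acts simply transitively on $X=\bN(\Omega)/\bN(\kb)$. The group $S^\times/\kb^\times$ is $\Q^n$. The group $K^\times/\kb^\times$ is uniquely divisible, because $K$ and $\kb$ are algebraically closed. So $A$ is a $\Q$--vector space.

Let $\Gamma$ act on $A$ through $a\mapsto z_\gamma\,{}^\gamma a\,z_\gamma^{-1}$, and on $X$ through $x\mapsto z_\gamma\,{}^\gamma x$. By Lemma \ref{fixed} some coset $x\bN(\kb)$ is fixed. This says that $x^{-1}z_\gamma\,{}^\gamma x\in\bN(\kb)$ for all $\gamma$.

\smallskip
\noindent (b) By \S\ref{groups}(B), the twisted $F$--group ${}_z\bG$ has a maximal torus defined over $F$, and over $K$ this torus is $g\bT_Kg^{-1}$ for some $g\in\bG(K)$. Being defined over $F$, it is stable under $x\mapsto z_\gamma\,{}^\gamma x\,z_\gamma^{-1}$. Hence the cocycle $g^{-1}z_\gamma\,{}^\gamma g$ has values in $\bN(K)$, and (a) applies.
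\end{proof}

\begin{proof}[Proof of Theorem \ref{acyclic}]
{\it First case: $\bG^0$ is reductive.} Statement (1) follows from Lemma \ref{normalizer}(b). For (2), define three actions of $\Gamma$ on $\bG(K)$ by
$$
\gamma*x=\eta_\gamma\,{}^\gamma x\,{\eta'_\gamma}^{-1},\qquad
\alpha_\gamma(x)=\eta_\gamma\,{}^\gamma x\,\eta_\gamma^{-1},\qquad
\alpha'_\gamma(x)=\eta'_\gamma\,{}^\gamma x\,{\eta'_\gamma}^{-1}.
$$
The hypothesis is that $*$ fixes some $g\in\bG(K)$, and we must show that it fixes a monomial. The automorphisms $\alpha_\gamma$ and $\alpha'_\gamma$ preserve $J$ and $\bG(\kb)$, and
\begin{equation}\label{compatible}
\gamma*(axb^{-1})=\alpha_\gamma(a)\,(\gamma*x)\,\alpha'_\gamma(b)^{-1}\qquad(a,b,x\in\bG(K)).
\end{equation}
It follows that $*$ preserves $C=JgJ$, and then that $\alpha$ preserves $U_C$ and $\alpha'$ preserves $U'_C$. By Lemma \ref{stable}, the action $*$ also preserves $M$.

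The set $X=C\cap M$ is non-empty by Lemma \ref{cartan}. By Proposition \ref{coset}, the unipotent group $A=U_C\times U'_C$ acts simply transitively on it. In view of (\ref{compatible}), Lemma \ref{fixed} provides a fixed point $h\in X$.

\smallskip
\noindent{\it General case.} Write $\bG=\bU\rtimes\bL$ as in \S\ref{groups}(A). Let $\Omega$ be $\kb$ or $K$, and let $z:\Gamma\to\bG(\Omega)$ be a cocycle. Apply Lemma \ref{fixed} to $A=\bU(\Omega)$ and $X=\bG(\Omega)/\bL(\Omega)$, with the actions $a\mapsto z_\gamma\,{}^\gamma a\,z_\gamma^{-1}$ and $x\mapsto z_\gamma\,{}^\gamma x$. A fixed coset shows that $z$ is cohomologous in $\bG(\Omega)$ to a cocycle with values in $\bL(\Omega)$.

With $\Omega=K$, this reduces (1) to the first case. With $\Omega=\kb$, it allows us to assume in (2) that $\eta$ and $\eta'$ have values in $\bL(\kb)$, because $\bG(\kb)M\bG(\kb)=M$. The projection $\bG\to\bL$ then shows that they are cohomologous in $\bL(K)$. By the first case they are related by a monomial of $\bL\subset\GL_d$, and this is a monomial of $\bG$.
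\end{proof}

\subsection{Application: toral torsors}\label{sectoral}

A $\bG$--torsor $\gE$ over $R$ is {\it toral} if the twisted $R$--group ${}_\gE\bG$ has a maximal torus. In the situation of Lemma \ref{normalizer}, this means that its class comes from $H^1(R,\bN)$ \cite[3.1]{CGR}. We recover \cite[th.~6.1]{GP2} without the semilinear Borel--Mostow theorem used there.

\begin{corollary}
If $\bG^0$ is reductive, a $\bG$--torsor over $R$ is toral if and only if it is a loop torsor.
\end{corollary}

\begin{proof}
By Lemma \ref{normalizer}(b), a loop cocycle is cohomologous in $\bG(K)$ to a cocycle with values in $\bN(\kb)$. By Theorem \ref{acyclic} the two have the same class over $R$, which is therefore toral.

Conversely, let $\gE$ be an $\bN$--torsor over $R$. The finite \'etale cover $\gE/\bT$ of $\Spec(R)$ has a section over some $R'=k'[t_1^{\pm1/m},\dots,t_n^{\pm1/m}]$, and we may assume that $k'$ splits $\bT$. The $\bT$--torsor above this section is trivial, since $\Pic(R')=0$. So $\gE$ is given by a cocycle with values in $\bN(S)$, and Lemma \ref{normalizer}(a) applies.
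\end{proof}

\subsection{Application: anisotropic loop torsors}

The following rigidity statement \cite[\S7.3]{GP2} is the step of the original proof that relies on buildings. Here it is a consequence of the Theorem.

\begin{corollary}
Let $\eta,\eta'$ be loop cocycles with the same class in $H^1(F,\bG)$. If the twisted $F$--group ${}_\eta\bG$ contains no copy of $\Gm$, then $\eta$ and $\eta'$ are cohomologous in $\bG(\kb)$.
\end{corollary}

\begin{proof}
Take $h=\lambda c$ as in Theorem \ref{acyclic}(2), and let $(V_q)$ be the grading of $\lambda$. By (\ref{galois}), the $\Lambda$--factor of the monomial $\eta_\gamma\,{}^\gamma h\,{\eta'_\gamma}^{-1}$ has grading $(\eta_\gamma\,{}^\gamma V_q)$. This monomial is $h$, so $\eta_\gamma\,{}^\gamma V_q=V_q$ for all $\gamma$ and $q$.

Suppose that $\lambda\neq1$. The $q$ with $V_q\neq0$ then generate a non-zero free abelian group $Q$, and we choose a non-zero homomorphism $f:Q\to\Z$. Substituting $s^{f(q)}$ for $t^q$ in $\lambda$ gives a non-trivial cocharacter $s\mapsto\nu(s)$ of $\bG_{\kb}$. Its weight spaces are sums of the $V_q$, so $\eta_\gamma\,{}^\gamma\nu\,\eta_\gamma^{-1}=\nu$ for all $\gamma$. Thus $\nu$ descends to a non-trivial cocharacter of ${}_\eta\bG$ over $F$, contrary to the hypothesis. Hence $\lambda=1$ and $h\in\bG(\kb)$.
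\end{proof}

\end{document}
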